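\documentclass[twocolumn,aps,prl,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Inference of the energy and the specific heat\\
at the precision limit set by the Fisher zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a scheme that turns sampled energies into continuous curves for the energy and the specific heat, and we prove that its precision is minimax optimal.
Its error at each temperature is set by the distance to the nearest Fisher zero, which it does not need to know.
With $n$ samples of a system of $V$ sites, the error of the specific heat is $(nV)^{-1/2}$ away from transitions, where a fluctuation measurement gives $n^{-1/2}$.
For an arbitrary system with bounded interactions, $\sqrt V/\varepsilon^2$ samples give the whole curve to accuracy $\varepsilon$ relative to its local average, and this number is necessary.
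In the two-dimensional Ising model, the error is $[(1+L|\beta-\beta_{\rm c}|)\sqrt n]^{-1}$ uniformly through the transition, and $\beta_{\rm c}$ is located automatically.
All rates hold up to logarithmic factors.
\end{abstract}

\maketitle

{\it Introduction}-
A simulation usually measures the specific heat as the variance of the energy.
The relative error of this measurement is about $\sqrt{2/n}$ for $n$ independent samples, however large the system is.
The energy itself is self-averaging, so its slope should be a better route.
The difficulty is to decide how wide a temperature range may be used for the slope.
A narrow range amplifies the noise, and a wide one may hide a singularity.

Harada~\cite{harada} brought Gaussian-process regression into the scaling analysis.
Nakamura~\cite{nakamura} applied it to the physical quantities themselves.
He fitted the energy as a function of $\ln|T-T_{\rm c}|$, obtained $T_{\rm c}$ from the fit, and differentiated the fitted curve.
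Ladygin {\it et al.}~\cite{ladygin} developed such regression for phase diagrams, and Van Benschoten {\it et al.}~\cite{vanb} for electronic specific heats.
These methods rest on a smoothness prior.
We know of no finite-sample error bound for them that covers a transition.

Histogram reweighting~\cite{fs,mbar} needs no such prior, but it keeps the $n^{-1/2}$ error.
Guarantees for arbitrary systems exist for the partition function.
Harris and Kolmogorov~\cite{hk} obtained its ratios at all temperatures to accuracy $\varepsilon$ from $V/\varepsilon^2$ samples, up to logarithms; see Refs.~\cite{kolmogorov,guo} for lower bounds and later work.
Cai and Li~\cite{caili} determined the cost of locating a zero-temperature first-order transition.

In this paper, we determine how precisely the energy and specific-heat curves can be inferred from sampled energies.
The answer is expressed by the Fisher zeros~\cite{fisher}, the complex zeros of the partition function.
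We construct one procedure that attains this precision at all temperatures at once, and we prove a matching lower bound.
No fitting form and no number of transitions are assumed.

Several tools are borrowed.
Polynomial approximation of $\ln Z$ in a zero-free region is the basis of Barvinok's method~\cite{barvinok}.
Nearly parametric rates for analytic functions in Gaussian noise are classical~\cite{glt}.
Our choice of a local scale follows Lepski~\cite{lepski} and Goldenshluger and Nemirovski~\cite{gn}, and adaptive placement of samples was studied by Bull~\cite{bull}.
In our problem the noise is the unknown specific heat itself, and the lower bound must be built from positive densities of states.

{\it Method}-
We want the curves for $|\beta-\beta_0|\le W$, and we assume that independent equilibrium samples can be drawn for $|\beta-\beta_0|\le4W$.
A longer range is cut into such pieces.
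We set $x=(\beta-\beta_0)/W$ and $X=-W{\cal H}$, where ${\cal H}$ is a bounded classical Hamiltonian.
Then
\begin{equation}
Z(x)=\int e^{xX}\nu(dX),\qquad f=\ln Z,
\end{equation}
where $\nu$ is an unknown positive measure.
The mean of $X$ is $U=f'$, and its variance is $v=f''$.
The energy and the specific heat per site are $E=-U/(WV)$ and $C=\beta^2v/(W^2V)$.
We write
\begin{equation}
\Delta(a,h)=U(a+h)-U(a-h),\quad Q(a,h)=h\Delta(a,h).
\end{equation}
Both are nonnegative and nondecreasing in $h$.

The procedure takes three inputs: a sample budget $n$, a failure probability $\delta\in(0,1)$, and a number $\Lambda\ge2$ with $\Delta(0,4)\le\Lambda^2$.
For bounded short-range interactions, the range of ${\cal H}$ gives $\Lambda=O(\sqrt V)$.
We put
\begin{equation}
\ell=\Big\lceil\ln\frac{16n\Lambda}{\delta}\Big\rceil\ge4,\quad
\eta=\frac1{8\ell},\quad
N=\Big\lfloor\frac{n}{A_0\ell^4}\Big\rfloor,
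\end{equation}
where $A_0$ is a large absolute constant, and we assume $N\ge1$.
The sign $\lesssim$ means an inequality up to an absolute constant.

We go through the levels $j=0,\dots,J=\lceil\log_2(4\Lambda^2)\rceil$.
Level $j$ has the scale $h=h_j=2^{-j}$ and the grid ${\cal G}_j=(h/8)\mathbb Z\cap[-1,1]$.
Each grid point $a$ has a priority $\rho(a)\ge1$, equal to one at level zero.
The point is {\it selected} if $\rho(a)\le N$.
We denote by $\bar U(y)$ an average of fresh samples at $y$.
Each level has four steps.

(1) {\it Pilot.}
For each selected $a$, we take $\ell/\eta^2$ samples at each of $a\pm2h$ and $a\pm h'$, where $h'=(1+\eta)h$.
We record
\begin{align*}
B(a)&=\bar U(a+2h)-\bar U(a-2h),\\
\gamma(a)^2&=1+\big[h\bar U(a+h')-h\bar U(a-h')+2\eta\big]_+ .
\end{align*}

(2) {\it Fit.}
For each selected $a$, we take $m=\lceil\ell N/\rho(a)\rceil$ samples at each of the $D+1$ Chebyshev points of $[a-h/4,a+h/4]$, with $D=3\ell$.
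Let $P_a$ be the polynomial of degree at most $D$ through the averages.
For $k=1,2$, we attach to $P_a^{(k-1)}$ the margin
\begin{equation}
e_k(a)=(14\ell/h)^k\,\gamma(a)\sqrt{\ell/m}.
\label{eq:margin}
\end{equation}

(3) {\it Update.}
Starting from $u_k=0$ before level zero, we replace the current estimate of $f^{(k)}$ by
\begin{equation}
u_k(x)\leftarrow\sum_{a\in{\cal G}_j}\big(1-8|x-a|/h\big)_+\,\Pi_a[u_k(x)].
\label{eq:update}
\end{equation}
For a selected $a$, $\Pi_a$ moves its argument to the nearest point of the interval with endpoints $P_a^{(k-1)}(x)\pm e_k(a)$.
Otherwise it is the identity.
The weights sum to one on $[-1,1]$, and $u_k$ stays continuous.

(4) {\it Ranking.}
We rank the selected points $1,2,\dots$ by decreasing $B$, and call the first one $a_j^*$.
The priority of $a'\in{\cal G}_{j+1}$ is the minimum of $1+|a'-a_j^*|/h$ and the ranks of the selected $a\in{\cal G}_j$ with $|a-a'|\le h/16$.

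At any level, at most $35t$ points have priority at most $t$.
There are therefore at most $35N$ selected points, and their values of $1/\rho$ sum to at most $35(1+\ln N)$.
A level uses $\lesssim\ell^3N$ samples, and there are at most $3\ell$ levels.
The total is at most $n$ when $A_0$ is large.

{\it Model}-
We allow every $\nu$ of bounded support with $\Delta(0,4)\le\Lambda^2$.
A triple $(x,r,g)$ with $|x|\le1$, $0<r\le1$ and $g\ge1$ is {\it admissible} if
\begin{equation}
Z(z)\ne0\ \text{ for }|z-x|<r,\qquad 1+Q(x,r)\le g^2 .
\end{equation}
When $v$ varies slowly, we may take $g^2\simeq1+2r^2v$.
Thus $g$ is the zero-free radius in units of the reweighting range $v^{-1/2}$.
We also define
\begin{equation}
R=\min\{1/r,\ r\Lambda^2/g^2\}.
\end{equation}
Up to a constant, this is the largest number of disjoint windows of radius $r$ and $Q\simeq g^2$ that a system can have.

A second definition describes a specific-heat peak that dominates at every scale above $w$.
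The system has a $(w,K)$ {\it peak} at $x_{\rm c}\in[-1,1]$, with $K\ge1$, if
\begin{equation}
\Delta\big(a',(2+\eta)h\big)+4\eta/h<\Delta\big(a,(2-\eta)h\big)
\label{eq:peak}
\end{equation}
whenever $w\le h\le1$ and $a,a'\in[-1,1]$ satisfy $|a-x_{\rm c}|\le h$ and $|a'-x_{\rm c}|>Kh$.

Our example is the square-lattice Ising ferromagnet, the test case of Ref.~\cite{nakamura}.
We take $V=L^2$ with even $L$ and the Brascamp-Kunz boundary conditions, for which~\cite{bk,jk}
\begin{equation}
Z=2^V\prod_{p,q}\big[1+\kappa^2-\kappa(\cos p+\cos q)\big].
\label{eq:bk}
\end{equation}
Here $\kappa=\sinh2\beta$, $p=(2i-1)\pi/L$ with $1\le i\le L/2$, and $q=i'\pi/(L+1)$ with $1\le i'\le L$.
We assume $\beta_0>4W$ and $|\beta_{\rm c}-\beta_0|\le W$.
The procedure does not use Eq.~(\ref{eq:bk}) or $\beta_{\rm c}$.

{\it Results}-
Below, $A$, $c$ and $g_0$ are positive absolute constants.

\begin{theorem}
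For every system, the following holds with probability at least $1-\delta$.
For $k=1,2$ and all admissible $(x,r,g)$ with $n\ge A\ell^4\min\{1/r,\Lambda\}$,
\begin{equation}
|u_k(x)-f^{(k)}(x)|\le A\,\ell^{k+2}\,\frac{g}{r^k}\sqrt{\frac Rn}.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{theorem}
Suppose that the system has a $(w,K)$ peak at $x_{\rm c}$ and that $n\ge A\ell^4K$.
On the event of Theorem 1, $|a_j^*-x_{\rm c}|\le Kh_j$ at every level with $h_j\ge w$.
Moreover, Eq.~(\ref{eq:main}) holds with $R$ replaced by $R_{\rm c}=K+|x-x_{\rm c}|/r$, for all admissible triples with $r\ge2w$ and $n\ge A\ell^4R_{\rm c}$.
\end{theorem}

\begin{theorem}
Let $k\in\{1,2\}$, $0<r\le1$ and $g\ge g_0$, and let $M$ be an integer with $1\le M\le\min\{R,n\}$.
Consider any procedure that sees $n$ values of $X$ at adaptively chosen temperatures.
There are a system with $\Delta(0,4)\le\Lambda^2$ and a point $x\in\{0,r,\dots,(M-1)r\}$ such that $(x,r,g)$ is admissible and, with probability at least $3/8$, the error in $f^{(k)}(x)$ is at least
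\begin{equation}
c\,\frac{g}{r^k}\sqrt{\frac Mn}.
\end{equation}
\end{theorem}

The choice $M=\lfloor R\rfloor$ matches Theorem 1 up to the power of $\ell$.
The choice $M=1$ applies even if all samples may be devoted to one temperature announced in advance.
Theorem 2 attains this smaller error at all temperatures at once when $R_{\rm c}$ stays bounded.

We begin the proofs with two facts that hold for every density of states.

\begin{lemma}
For an average of $m$ samples at $y$ and any $b>0$, with probability at least $1-2e^{-\ell}$,
\[
U(y-b)-\frac{\ell}{mb}\le\bar U(y)\le U(y+b)+\frac{\ell}{mb}.
\]
\end{lemma}

{\it Proof.}
Convexity gives $f(y+b)-f(y)\le bU(y+b)$.
Markov's inequality for $e^{mb\bar U}$ then bounds the probability of $\bar U>U(y+b)+t$ by $e^{-mbt}$.
The other side is symmetric. $\square$

\begin{lemma}
(a) If $Q(a,h)\le1/2$, then $Z$ has no zero in $|z-a|\le h$.
(b) If $Z$ has no zero in $|z-a|<h$, the Taylor coefficients of $f$ at $a$ satisfy $|c_l|\le2Q(a,h)/h^l$ for $l\ge2$.
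\end{lemma}

{\it Proof.}
Let $F(z)=f(a+z)-f(a)-U(a)z$ and $Q=Q(a,h)$.
On the real axis $F$ is convex and nonnegative, and $F(h)+F(-h)\le Q$.

(a) Put $Y=X-U(a)$, so that $\langle Y\rangle_a=0$.
For $|z|\le h$,
\begin{align*}
|\langle e^{zY}\rangle_a-1|&\le\langle e^{h|Y|}-1-h|Y|\rangle_a\\
&\le\langle e^{hY}+e^{-hY}-2\rangle_a\le e^Q-1<1 .
\end{align*}

(b) Since $|Z(z)|\le Z({\rm Re}\,z)$, we have ${\rm Re}\,F(z)\le F({\rm Re}\,z)\le Q$ in the disc.
Carath\'eodory's coefficient inequality gives the claim. $\square$

\begin{lemma}
With probability at least $1-\delta$, every selected $a$ at every level satisfies
\begin{gather}
\Delta(a,(2-\eta)h)-\frac{2\eta}h\le B(a)\le\Delta(a,(2+\eta)h)+\frac{2\eta}h,
\label{eq:B}\\
1+Q(a,h)\le\gamma(a)^2\le2+h\Delta(a,(1+2\eta)h).
\label{eq:gamma}
\end{gather}
On the same event, if $a$ is selected and $Z$ has no zero in $|z-a|<h$, then $|P_a^{(k-1)}-f^{(k)}|\le e_k(a)$ on $|x-a|\le h/8$.
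\end{lemma}

{\it Proof.}
We apply Lemma 1 once to each average, conditionally on the earlier data.
There are at most $n$ averages, so the total failure probability is at most $2ne^{-\ell}\le\delta$.
For the pilot averages we take $b=\eta h$, which gives Eqs.~(\ref{eq:B}) and (\ref{eq:gamma}).

Consider a zero-free disc.
Put $Q=Q(a,h)$, $\gamma_0=\sqrt{1+Q}$ and $\epsilon=(\gamma_0/h)\sqrt{\ell/m}$.
By Lemma 2(b), $v\le32Q/h^2$ within distance $h/2$ of $a$.
At a Chebyshev point $y$ we take $b=(h/4\gamma_0)\sqrt{\ell/m}$.
This is at most $h/4$ because $m\ge\ell$.
Hence
\[
|\bar U(y)-U(y)|\le\frac{32Qb}{h^2}+\frac{\ell}{mb}\le12\epsilon .
\]
Let $T$ be the Taylor polynomial of $U$ of degree $D$ at $a$.
On the complex disc $|z-a|\le h/2$, Lemma 2(b) gives
\[
|U-T|\le(2Q/h)(D+3)2^{-D}\le\epsilon .
\]
The last step uses $Q\le\gamma_0\Lambda$, $m\le n$ and $16n\Lambda\le e^\ell$.

The polynomial $P_a-T$ is thus at most $13\epsilon$ in modulus at the Chebyshev points.
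Their Lebesgue constant is at most $1+(2/\pi)\ln(D+1)\le\ell$~\cite{trefethen}, so $|P_a-T|\le13\ell\epsilon$ on $|x-a|\le h/4$.
On $|x-a|\le h/8$, Bernstein's inequality gives $|P_a'-T'|\le(5D/h)13\ell\epsilon$, and Cauchy's estimate gives $|U'-T'|\le3\epsilon/h$.
The errors of $P_a$ and $P_a'$ are therefore at most $14\ell\epsilon$ and $196\ell^2\epsilon/h$.
Finally, $\gamma_0\le\gamma(a)$ by Eq.~(\ref{eq:gamma}). $\square$

{\it Proof of Theorem 1.}
We work on the event of Lemma 3 and fix an admissible triple.
Let
\[
{\cal A}_i=\{a\in{\cal G}_i:|a-x|<h_i/8\},\quad\Delta_i=\Delta(x,5h_i/4).
\]
Only the points of ${\cal A}_i$ act on $x$ in Eq.~(\ref{eq:update}).
Let $j$ be the first level at which $5h_j/4\le r$ or $Q(x,5h_j/4)\le1/2$.
It exists because $h_J\le1/(4\Lambda^2)$, and it satisfies $h_j>2r/5$.

By admissibility or Lemma 2(a), the disc $|z-x|<5h_j/4$ is free of zeros.
It contains the disc $|z-a|<h_i$ for every $a\in{\cal A}_i$ with $i\ge j$.
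All intervals used at $x$ from level $j$ onward therefore contain $f^{(k)}(x)$.
Projection on such an interval does not increase the error, and neither does a convex combination of projections.
If all points of ${\cal A}_j$ are selected, the final error is at most
\begin{equation}
2\max_{a\in{\cal A}_j}e_k(a)\lesssim
\frac{\ell^{k+2}}{h_j^k\sqrt n}\max_{a\in{\cal A}_j}\gamma(a)\sqrt{\rho(a)} .
\label{eq:oracle}
\end{equation}
The fits at coarser levels do not enter this bound.

We now control the priorities.
For $i<j$ we have $h_i>4r/5$ and $h_i\Delta_i>2/5$.
Let $a\in{\cal A}_i$ be selected, and let $a'$ be ranked no later than $a$.
Equation (\ref{eq:B}) gives
\[
\Delta(a',(2+\eta)h_i)\ge\Delta_i-4\eta/h_i\ge\Delta_i/2 .
\]
The intervals of radius $(2+\eta)h_i$ around the grid points lie in $[-4,4]$ and cover each point at most 33 times.
The grid has at most $17/h_i$ points.
Hence
\begin{equation}
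{\rm rank}(a)\le\min\{17/h_i,\ 66\Lambda^2/\Delta_i\}.
\label{eq:rank}
\end{equation}
The right side is $\lesssim\min\{1/h_i,h_i\Lambda^2\}\lesssim\min\{1/r,\Lambda\}$, so it is at most $N$ when $A$ is large.
Each point of ${\cal A}_{i+1}$ lies within $h_i/16$ of a point of ${\cal A}_i$.
By induction, all points of ${\cal A}_0,\dots,{\cal A}_j$ are selected.

Let $a\in{\cal A}_j$ with $j\ge1$.
Equation (\ref{eq:rank}) gives $\rho(a)\lesssim\min\{1/h_j,\Lambda^2/\Delta_{j-1}\}$.
Equation (\ref{eq:gamma}) gives $\gamma(a)^2\le2+h_j\Delta_j$.
This is at most $3g^2$ by the choice of $j$.
It is also at most $11h_j\Delta_{j-1}$, because $\Delta_j\le\Delta_{j-1}$ and $h_j\Delta_{j-1}>1/5$.
Therefore
\[
\gamma(a)^2\rho(a)\lesssim\min\{g^2/h_j,\ h_j\Lambda^2\}.
\]
The same bound holds for $j=0$, where $\rho=1$ and $h_0=1$.
We insert it in Eq.~(\ref{eq:oracle}).
The result decreases with $h_j$, and $h_j>2r/5$ gives Eq.~(\ref{eq:main}). $\square$

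{\it Proof of Theorem 2.}
Suppose that $h_i\ge w$ and that a point of ${\cal G}_i$ nearest to $x_{\rm c}$ is selected, as it is at level zero.
By Eqs.~(\ref{eq:peak}) and (\ref{eq:B}), its $B$ exceeds that of every selected point farther than $Kh_i$ from $x_{\rm c}$.
Thus $|a_i^*-x_{\rm c}|\le Kh_i$.
A point of ${\cal G}_{i+1}$ nearest to $x_{\rm c}$ then has priority at most $K+2\le N$, and the induction continues.

For the second claim, take $j$ as in the previous proof.
If $j\ge1$, then $h_{j-1}>4r/5\ge w$.
Every $a\in{\cal A}_j$ thus has $\rho(a)\le K+2+|x-x_{\rm c}|/h_{j-1}\lesssim R_{\rm c}$ and is selected.
If $j=0$, then $\rho=1$.
Equation (\ref{eq:oracle}) and $\gamma(a)^2\le3g^2$ finish the proof. $\square$

{\it Proof of Theorem 3.}
Put $s=g/3$, $\sigma=s/r$ and $Y=X/(\sigma^2r)$.
On the interval $-4\le Y\le M+3$, we define the densities of states
\[
\nu_*(dX)=e^{-X^2/2\sigma^2}dX,\qquad
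\nu_i=e^{\lambda\varphi(Y-i)}\nu_*,
\]
for $0\le i<M$.
Here $\varphi(t)=(1+t)e^{-t^2}$ and $\lambda=c_1s\sqrt{M/n}\le c_1s$, with a small constant $c_1$.
The range of $X$ has length $s^2(M+7)/r\le\Lambda^2$, because $M\le r\Lambda^2/g^2$.

For large $g_0$, every canonical density of these systems has the form $e^{-\Psi(X)}$ on an interval, with $\Psi''\ge1/(2\sigma^2)$.
The Bakry-\'Emery criterion~\cite{bgl} gives two bounds for such a distribution $\mu$.
Its variance is at most $2\sigma^2$, and the relative entropy of any $\mu'$ with a smooth positive density obeys
\begin{equation}
{\rm KL}(\mu'\|\mu)\le\sigma^2\big\langle[\partial_X\ln(d\mu'/d\mu)]^2\big\rangle_{\mu'} .
\label{eq:lsi}
\end{equation}
The first bound gives $1+Q(x,r)\le1+4s^2\le g^2$.

We next exclude zeros near $x=ir$, where $i$ is the index above.
Write $z=(i+u)r$ with complex $|u|\le1$.
Up to a constant factor,
\begin{gather*}
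Z_i(z)=e^{s^2(i+u)^2/2+\lambda\varphi(u)}\,\Phi(\lambda,u),\\
\Phi(\lambda,u)=\frac{s}{\sqrt{2\pi}}\int e^{-s^2(t-u)^2/2+\lambda[\varphi(t)-\varphi(u)]}dt .
\end{gather*}
The integration range is a real interval containing $[-4,4]$, and $\lambda=0$ gives $Z_*$.

Allow $\lambda$ to be complex with $|\lambda|\le c_2s$.
The functions $\varphi$ and $\varphi'$ are bounded in the strip $|{\rm Im}\,t|\le1$.
If the integral is extended to the whole line, we may shift the contour to $t=u+\zeta/s$ with real $\zeta$.
It becomes the average of $e^{\lambda[\varphi(u+\zeta/s)-\varphi(u)]}$ over a standard normal $\zeta$.
The exponent has modulus $\lesssim c_2|\zeta|$, so the average is within $1/4$ of one for small $c_2$.
On the added part of the line, $|t|\ge4$ and ${\rm Re}(t-u)^2\ge(|t|-1)^2-1$.
This part contributes at most $e^{-4s^2+O(s)}\le1/4$.
Thus $|\Phi-1|\le1/2$.
Taking $c_1\le c_2$, we see that $(ir,r,g)$ is admissible for both $\nu_*$ and $\nu_i$.

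Since $\ln\Phi$ is analytic and bounded, the Schwarz lemma in $\lambda$ gives $|\ln\Phi(\lambda,u)-\ln\Phi(0,u)|\lesssim|\lambda|/s$.
Cauchy's estimate in $u$ then gives
\[
r^k\big[f_i^{(k)}(ir)-f_*^{(k)}(ir)\big]=\lambda\big[\varphi^{(k)}(0)+O(1/s)\big].
\]
As $\varphi'(0)=1$ and $\varphi''(0)=-2$, the two values of $f^{(k)}(ir)$ differ by at least $\lambda/(2r^k)$.

It remains to show that the data cannot separate them.
The sum $\sum_i\varphi'(Y-i)^2$ is bounded by an absolute constant.
By Eq.~(\ref{eq:lsi}), the canonical distributions at any temperature satisfy
\[
\sum_i{\rm KL}(\mu_*\|\mu_i)\lesssim\lambda^2/s^2=c_1^2M/n .
\]
By the chain rule, the relative entropies of the whole adaptive experiment sum to $\lesssim c_1^2M$.
For small $c_1$, one of them is at most $1/8$.
By Pinsker's inequality, the data under $\nu_*$ and that $\nu_i$ are within $1/4$ in total variation.
Under one of these two systems, the error at $ir$ is at least $\lambda/(4r^k)$ with probability at least $3/8$~\cite{tsybakov}. $\square$

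We now evaluate the bounds in three situations, which are collected in Table~\ref{table:1}.

First, assume nothing about the zeros.
If $Q(x,1)\ge1/2$, choose $r$ with $Q(x,r)=1/2$.
The triple $(x,r,\sqrt{3/2})$ is admissible by Lemma 2(a), and $R\le\Lambda$.
The average $\bar v$ of $v$ over $[x-r,x+r]$ equals $1/(4r^2)$.
For $n\ge A\ell^4\Lambda$, Theorem 1 gives
\begin{equation}
|u_2(x)-v(x)|\lesssim\ell^4\,\bar v\,\sqrt{\Lambda/n}.
\end{equation}
Thus $\sqrt V/\varepsilon^2$ samples suffice up to logarithms, even with first-order transitions.
This is the number suggested by counting overlapping histograms.
Theorem 3 with $g=g_0$ and $r=g_0/\Lambda$ shows that it is necessary.

Second, consider a region away from transitions, where $r$ is of order one and $v$ is of order $V$.
Then $R\lesssim1$, $g$ is of order $\sqrt V$, and the relative error of $C$ is $O(\ell^4/\sqrt{nV})$.

No estimator that is unbiased for every density of states can reach this precision.
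Multiply $\nu$ by $e^{tS(X)}$, where $S$ is the sign of $[X-U(x)]^2-v(x)$.
The Fisher information on $t$ is at most one per sample at any temperature, while $dv/dt=\langle|(X-U)^2-v|\rangle_x$ at $t=0$.
The Cram\'er-Rao inequality bounds the standard deviation from below by this number over $\sqrt n$, which is $0.97\,v/\sqrt n$ for a Gaussian energy distribution.
The sample variance is such an estimator, and the same floor applies to the asymptotic variance of histogram reweighting.
For $n$ polynomial in $V$, we gain a factor $\sqrt V$ up to logarithms.

Third, consider the Ising model, with $\Lambda$ of order $L$.
Constants may now depend on $\beta_0$ and $W$.
Put $d(x)=|x-x_{\rm c}|+1/L$, where $x_{\rm c}$ corresponds to $\beta_{\rm c}$, and put $\omega=2-\cos p-\cos q$.
The zeros of Eq.~(\ref{eq:bk}) have $|\kappa|=1$ and $|\kappa-1|^2=\omega\ge2/L^2$.
For a real $\kappa_0>0$, they satisfy
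\[
|\kappa-\kappa_0|^2\ge(1-\kappa_0)^2+2\kappa_0/L^2 .
\]
Since $\sinh2\beta$ is Lipschitz on bounded complex sets, the disc of radius $r=c_3d(x)$ around $x$ is free of zeros for a small constant $c_3$.

With $\tau=\kappa^{1/2}-\kappa^{-1/2}$, each factor of Eq.~(\ref{eq:bk}) is $\kappa(\tau^2+\omega)$.
Here $\omega$ is comparable to $p^2+q^2$ and equals $(p^2+q^2)/2+O((p^2+q^2)^2)$.
Comparison of the sums with integrals gives
\[
\sum_{p,q}\frac1{\tau^2+\omega}=\frac V{2\pi}\ln\frac1{|\tau|+1/L}+O(V).
\]
It also shows that $\sum\tau/(\tau^2+\omega)$ and $\sum\tau^2/(\tau^2+\omega)^2$ are $O(V)$.
We differentiate $f$ twice and use $(d\tau/d\beta)^2=8+O(|\tau|)$.
Uniformly for $|x|\le4$,
\begin{equation}
v(x)=\frac{8W^2V}{\pi}\Big[\ln\frac1{d(x)}+O(1)\Big].
\label{eq:onsager}
\end{equation}

Take $w=c_3/(2L)$ and $h\ge w$ in Eq.~(\ref{eq:peak}).
We have $d=O(h)$ on the interval around $a$, and $d\ge(K-3)h$ on the interval around $a'$.
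By Eq.~(\ref{eq:onsager}), the difference of the two increments $\Delta$ is at least
\[
\frac{16W^2hV}{\pi}\big[2\ln(K-3)-2\eta\ln(1/h)-O(1)\big].
\]
Both $\eta\ln(1/h)$ and $1/(h^2V)$ are bounded.
Equation (\ref{eq:peak}) therefore holds with a constant $K$.

Theorem 2 now applies with $R_{\rm c}=O(1)$ and $g^2=O(r^2V\ln L)$.
Once $n$ exceeds a constant times $\ell^4$, the estimate $\hat C=\beta^2u_2/(W^2V)$ satisfies, with probability at least $1-\delta$,
\begin{equation}
|\hat C(\beta)-C(\beta)|=O\bigg(\frac{\ell^{9/2}}{(1+L|\beta-\beta_{\rm c}|)\sqrt n}\bigg)
\end{equation}
for all $|\beta-\beta_0|\le W$.
The point $a_j^*$ at the level with $1/L\le h_j<2/L$ gives $\beta_{\rm c}$ to within $O(1/L)$, the width of the finite-size rounding.

\begin{table}
\begin{tabular}{l|c|c}
 & earlier & this work\\
\hline
any system & $(V/n)^{1/2}$ & $V^{1/4}n^{-1/2}$\\
away from transitions & $n^{-1/2}$ & $(nV)^{-1/2}$\\
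two-dimensional Ising & $n^{-1/2}$ & $n^{-1/2}/(1+L|\beta-\beta_{\rm c}|)$
\end{tabular}
\caption{Errors of the specific heat, up to logarithms.
The first row is relative to the local average; its earlier entry is the guarantee obtained by differencing the estimate of $\ln Z$ in Ref.~\cite{hk}.
The other earlier entries are for a fluctuation measurement that spends all $n$ samples at one temperature.
Our entries hold at all temperatures at once.}
\label{table:1}
\end{table}

{\it Discussion and Summary}-
We have determined how much precision is gained by combining data from many temperatures.
At one temperature, the best possible relative error of the specific heat is of order $1/(g\sqrt n)$, where $g$ measures the distance to the nearest Fisher zero.
The gain $g$ is of order $\sqrt V$ away from transitions and of order one, up to logarithms, at the Ising critical point.
Obtaining the whole curve costs a further factor $\sqrt R$ in general, and only logarithms in the Ising case.
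The fitting variable $\ln|T-T_{\rm c}|$ of Ref.~\cite{nakamura} has a counterpart in our scheme: the useful windows shrink in proportion to the distance from the transition.
They do so without $T_{\rm c}$ as a fitting parameter.

The theorems use only the exponential form of $Z$.
They hold for each bond configuration of the $\pm J$ Heisenberg spin glass.
They also hold for any other conjugate pair, such as a replica coupling and an overlap, for which $v$ is a glass susceptibility.
They do not treat the nonequilibrium correlation length of Ref.~\cite{nakamura}, and they do not decide whether the spin-glass and chiral-glass transitions coincide.

The results have four further limitations.
We count independent samples of a finite system, so the equilibration time and the extrapolation in $V$ are separate problems.
The lower bound is a worst case over densities of states with given $r$, $g$ and $\Lambda$, for methods that see only the energies.
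The procedure attains Eq.~(\ref{eq:main}) without determining $r$, and so it does not supply error bars of that size.
Finally, the constants and the powers of $\ell$ are not optimized, and we have not tested the procedure numerically.

\end{document}
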